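\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\ep{\varepsilon}
\newcommand\om{\omega}
\newcommand\AND{\quad\mbox{and}\quad}
\newcommand\bd{\partial}
\newcommand\cf{\curlywedge}
\newcommand\DL{\mathsf{DL}}
\newcommand\dn{\mathfrak{d}}
\newcommand\up{\mathfrak{u}}
\newcommand\spn{\mathfrak{s}}
\newcommand\hor{\mathfrak{h}}
\newcommand\Ex{\mathsf{E}}
\newcommand\Prb{\mathsf{Pr}}
\newcommand\geo[1]{\overline{#1}}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\numberwithin{equation}{section}
\newtheoremstyle{numfirst}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{numfirst}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}

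\begin{document}
\title[An exact formula for the Green kernel]
{An exact formula for the Green kernel and a short route to the Martin
boundary of lamplighter groups and Diestel-Leader graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the Green kernel of simple random walk with drift on the
Diestel-Leader graph $\DL(q,r)$ as the mean of an explicit function of two
independent geometric random variables. The derivation needs only the gambler's
ruin probabilities. It leads to a short proof of the Green kernel asymptotics of
{\sc Brofferio and Woess}, for all drifts and all directions at once, with a
uniform error term. We then deduce their description of the full Martin
compactification, including its minimal part.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Put a lamp with $q$ states on each edge of the line $\Z$. A lamplighter steps to
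the right with probability $\al$ and to the left with probability $1-\al$, and
resets every lamp that he passes to a uniformly chosen state. His position,
together with the states of the lamps, performs a random walk on the
\emph{lamplighter group} $\Z_q \wr \Z$. The corresponding Cayley graph is
$\DL(q,q)$, one of the \emph{Diestel-Leader graphs} $\DL(q,r)$, $q,r \ge 2$, and
the walk has a natural version $P_\al$ on each of them.

The positive harmonic functions of $P_\al$, and in particular the minimal ones,
were found by {\sc Woess} \cite{Woe}. {\sc Brofferio and Woess} \cite{BW} then
obtained the asymptotics in space of the Green kernel and, from these, the whole
Martin compactification. For later work, see \cite{BW2} (harmonic functions of
more general walks) and {\sc Dussaule, Wang and Yang} \cite{DWY} (sums of the
Green kernel over spheres). The purpose of this note is a simpler proof of the
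main results of \cite{BW}. The original proof of the asymptotics is the only
earlier one known to us.

Let us fix the terminology. For an irreducible, transient Markov chain with
finite range on a countable set $X$, with transition matrix $P$ and base point
$o$, the \emph{Green kernel} and the \emph{Martin kernel} are
$$
G(x,y) = \sum_{n \ge 0} p^{(n)}(x,y) \AND K(x,y) = G(x,y)/G(o,y)\,.
$$
The \emph{Martin compactification} of the discrete space $X$ is characterized by
two properties: each $K(x,\cdot)$ extends to it continuously, and distinct
boundary points $\zeta$ give distinct functions $K(\cdot,\zeta)$. These
functions are \emph{harmonic}, that is, they solve $Ph=h$. A positive harmonic
$h$ with $h(o)=1$ is \emph{minimal} if it dominates no positive harmonic
function besides its own multiples. We shall quote one general theorem, and only
for deciding which kernels are minimal: every positive harmonic $h$ with
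$h(o)=1$ can be written as
\begin{equation}\label{represent}
h = \int K(\cdot,\zeta)\,d\nu(\zeta)\,,
\end{equation}
where the probability measure $\nu$ is carried by the boundary points whose
kernel is minimal. See {\sc Dynkin} \cite{Dyn} or {\sc Woess}
\cite[\S 24]{Wbook}.

In \cite{BW}, the estimate of $G(x,y)$ is reduced to four special relative
positions of $x$ and $y$. Two of them are handled by comparison with Green
kernels on trees. The other two require averaging that comparison and its error
term over a hitting distribution, with separate arguments for $\al = 1/2$ and
$\al \ne 1/2$. Here we compute $G(x,y)$ exactly instead. Given the path of the
lamplighter, the lamps in the interval that he has covered are uniformly
distributed. Hence all we need is the expected time that he spends at a given
site while his range is a given interval. This is a gambler's ruin problem with
a two-term answer. The resulting formula is Proposition \ref{exact}, and the
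asymptotics follow by freezing its denominator.

The ingredients are not new. Conditioning on the path of the lamplighter is the
standard approach to transition probabilities on wreath products; see
{\sc Pittet and Saloff-Coste} \cite{PS} (return probabilities), {\sc Revelle}
\cite{Rev} (estimates on and off the diagonal over $\Z$), and {\sc Lehner,
Neuhauser and Woess} \cite{LNW} (return probabilities as averages over
percolation clusters). The joint law of the minimum and maximum of a process on
the line is a classical subject, for which see {\sc Wiese} \cite{Wie}. Splitting
paths according to the end of an interval that is reached first, in combination
with reversibility, occurs already in \cite{BW}. The simplification comes from
doing this on $\Z$, after the lamps have been averaged out, so that no unknown
quantity is left to be estimated.

After the notation in \S \ref{geometry}, the computation on $\Z$ is done in
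\S \ref{line}. The exact formula and the Green kernel asymptotics are proved in
\S \ref{green}, and the Martin compactification is determined in
\S \ref{martin}. The brief \S \ref{eigen} concerns other eigenvalues. No result
of \cite{BW} or \cite{Woe} is used in the proofs.

\section{Trees and Diestel-Leader graphs}\label{geometry}

Our notation is that of \cite{BW}. In the tree $\T = \T_q$ whose vertices have
degree $q+1$, fix a root $o$ and an end $\om$. Let $\bd^*\T$ be the set of the
remaining ends. Each vertex $x$ has one \emph{predecessor} $x^-$, its neighbour
towards $\om$, and $q$ \emph{successors}. The \emph{height} $\hor:\T \to \Z$ is
given by $\hor(o)=0$ and $\hor(x^-) = \hor(x)-1$, and its level sets are the
\emph{horocycles}. For $z \in \T \cup \bd^*\T$, let $\geo{z\,\om}$ be the
geodesic between $z$ and $\om$, and let $x \cf z$ be the first vertex of
$\geo{x\,\om}$ that lies on $\geo{z\,\om}$. For vertices $x,y$, put
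$$
\up(x,y) = \hor(x) - \hor(x \cf y) \AND \dn(x,y) = \hor(y) - \hor(x \cf y)\,.
$$
Both numbers change by at most $1$ when $x$ or $y$ is moved to a neighbour.

Convergence in the end compactification
$\wh\T = \T \cup \bd^*\T \cup \{\om\}$ is as follows, where $x$ is any fixed
vertex. We have $y \to \om$ when $\up(x,y) \to \infty$, and then eventually
$\dn(x,y) = \dn(o,y)$. We have $y \to \xi \in \bd^*\T$ when
$\hor(y \cf \xi) \to \infty$, and then $\hor(y) \to \infty$ and eventually
$x \cf y = x \cf \xi$.

Take two such trees $\T_q$ and $\T_r$, with roots $o_1,o_2$ and ends
$\om_1,\om_2$. The vertex set of the Diestel-Leader graph is
$$
\DL = \DL(q,r) = \{ x = x_1x_2 \in \T_q \times \T_r :
\hor(x_1) + \hor(x_2) = 0 \}\,,
$$
with base point $o = o_1o_2$. Along an edge, one coordinate moves to a successor
and the other one to its predecessor. (When $q=r$, the lamplighter stands at
$\hor(x_1)$, while $x_1$ and $x_2$ record the lamps on his left and on his
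right.) For $0<\al<1$, the non-zero transition probabilities of $P_\al$ are
\begin{equation}\label{walk}
p(x,y) = \begin{cases}
\al/q & \text{if } y_1^- = x_1\,,\ y_2 = x_2^-\,,\\
(1-\al)/r & \text{if } y_1 = x_1^-\,,\ y_2^- = x_2\,.
\end{cases}
\end{equation}
Swapping the coordinates turns $P_\al$ on $\DL(q,r)$ into $P_{1-\al}$ on
$\DL(r,q)$. Thus \emph{we may and do assume that $\al \le 1/2$}, and we set
$$
\ga = \frac{\al}{1-\al} \in (0\,,1] \AND \be = 1/\ga\,.
$$
For $x,y \in \DL$, write $\up_i = \up(x_i,y_i)$ and $\dn_i = \dn(x_i,y_i)$. The
height difference $l$ and the \emph{span} $\spn$ of the pair are
\begin{equation}\label{span}
l = \hor(y_1)-\hor(x_1) = \dn_1 - \up_1 = \up_2 - \dn_2 \AND
\spn = \up_1 + \up_2 = \dn_1 + \dn_2\,.
\end{equation}
One can walk from $x$ to $y$ by lowering the height of the first coordinate
$\up_1$ times, raising it $\spn$ times and lowering it $\dn_2$ times. So the
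graph distance satisfies $\spn/2 \le d(x,y) \le 3\spn$. In particular,
$d(x,y) \to \infty$ if and only if $\spn \to \infty$.

\section{Simple random walk with drift on the integers}\label{line}

To treat all drifts together, we write $[n] = 1 + \ga + \dots + \ga^{n-1}$ and
$[0]=0$. Thus $[n] \le n$, with equality when $\al=1/2$, and
\begin{equation}\label{add}
[m+n] = [m] + \ga^m\,[n]\,, \qquad
\ep_n := \frac{\ga^n}{[n]} \le \min\Bigl\{ \frac1n\,,\ga^n \Bigr\}
\quad (n \ge 1)\,.
\end{equation}
In particular, $[n+m]/[n] = 1 + \ep_n [m] \to 1$ when $m$ is fixed and
$n \to \infty$.

Let $(S_n)$ be the walk on $\Z$ with $S_0=0$ whose steps are $+1$ with
probability $\al = \ga/(1+\ga)$, and $-1$ otherwise. For integers $a,b \ge 0$,
not both zero, the gambler's ruin formula says that
\begin{equation}\label{ruin}
\Prb(-a \text{ is hit before } b) = \frac{[b]}{[a+b]}\,, \qquad
\Prb(b \text{ is hit before } {-a}) = \frac{\ga^b\,[a]}{[a+b]}\,.
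\end{equation}
For $-a \le l \le b$, let
$$
W(a,b,l) = \sum_{n \ge 0} \Prb\Bigl( \min_{j \le n} S_j = -a\,,\
\max_{j \le n} S_j = b\,,\ S_n = l \Bigr)\,.
$$

\begin{lem}\label{range}
If $m = a+b \ge 1$, then
$$
W(a,b,l) = (1+\ga)\,\ga^m\;
\frac{[b]\,[a+l+1] + \ga^l\,[a]\,[b-l+1]}{[m]\,[m+1]\,[m+2]}\,.
$$
\end{lem}

\begin{proof}
Let $g$ be the Green kernel of the walk killed on leaving $\{-a,\dots,b\}$. We
have to count the visits to $l$ from the moment when both endpoints have been
hit until the walk leaves this interval. That moment comes in one of two ways:
the walk hits $-a$ before $b$ and then $b$ before $-a-1$, or it hits $b$ before
$-a$ and then $-a$ before $b+1$. By \eqref{ruin} and the strong Markov property,
\begin{equation}\label{twoways}
W(a,b,l) = \frac{[b]}{[m]}\,\frac{\ga^m}{[m+1]}\,g(b,l)
+ \frac{\ga^b\,[a]}{[m]}\,\frac{1}{[m+1]}\,g(-a,l)\,.
\end{equation}
Starting at $b$, the probability of leaving on the right is
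$\al\,g(b,b) = \ga\,[m+1]/[m+2]$. Starting at $-a$, that of leaving on the left
is $(1-\al)\,g(-a,-a) = [m+1]/[m+2]$. So both diagonal values equal
$(1+\ga)[m+1]/[m+2]$. Reversing paths gives $g(j,l) = \ga^{l-j}g(l,j)$, and
$g(l,j)$ is $g(j,j)$ times the probability of reaching $j$ from $l$ before being
killed. Hence, by \eqref{ruin} again,
\begin{align*}
g(b,l) &= \ga^{l-b}\,\frac{\ga^{b-l}\,[a+l+1]}{[m+1]}\,g(b,b)
        = (1+\ga)\,\frac{[a+l+1]}{[m+2]}\,,\\
g(-a,l) &= \ga^{a+l}\,\frac{[b-l+1]}{[m+1]}\,g(-a,-a)
        = (1+\ga)\,\ga^{a+l}\,\frac{[b-l+1]}{[m+2]}\,.
\end{align*}
Insert these values in \eqref{twoways}.
\end{proof}

\section{The Green kernel and its asymptotics}\label{green}

From now on, $G$ is the Green kernel of $P_\al$ on $\DL(q,r)$. We set
$$
A = \frac{(1+\ga)\,q\,r}{(q-\ga)(r-\ga)}\,,\qquad
c_q = \frac{q+\ga}{q-\ga^2}\,,\qquad c_r = \frac{r+\ga}{r-\ga^2}\,.
$$

\begin{thm}\label{main}
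For distinct $x,y \in \DL$, in the notation of \eqref{span},
$$
G(x,y) = \bigl(1 + O(\ep_\spn)\bigr)\,
\frac{A\,\ga^\spn}{[\spn]^3\,q^{\dn_1}\,r^{\dn_2}}\,
\bigl( c_q\,T_1 + T_2 + T_3 + c_r\,T_4 \bigr)\,,
$$
where the implied constant depends only on $q,r,\al$, and
$$
T_1 = \ga^{\dn_1}\frac{[\up_2][\dn_2]}{[\spn]}\,,\quad
T_2 = [\up_2][\dn_1]\,,\quad
T_3 = \ga^{l}\,[\up_1][\dn_2]\,,\quad
T_4 = \ga^{\up_2}\frac{[\up_1][\dn_1]}{[\spn]}\,.
$$
In particular, the following holds as $d(x,y) \to \infty$.

\smallskip\noindent
{\rm (a)} If $\al < 1/2$ then, with $U = (\be^{\up_1}-1)/(\be^\spn-1)$ and
$D = (\be^{\dn_1}-1)/(\be^\spn-1)$,
$$
G(x,y) \sim \frac{A_\be}{(q\be)^{\dn_1}\,r^{\dn_2}}
\Bigl( \frac{B_\be}{\be^{\spn}}\,(1-U)(1-D) + (1-U)\,D + U\,(1-D)
+ B_\be^*\,U D \Bigr)\,,
$$
where
$$
A_\be = \frac{q\,r\,(\be^2-1)}{(q\be-1)(r\be-1)}\,,\quad
B_\be = \frac{(\be-1)(q\be+1)}{q\be^2-1}\,,\quad
B_\be^* = \frac{(\be-1)(r\be+1)}{r\be^2-1}\,.
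$$
{\rm (b)} If $\al = 1/2$ then $A = 2qr/\bigl((q-1)(r-1)\bigr)$ and
$$
G(x,y) \sim \frac{A}{\spn^4\,q^{\dn_1}\,r^{\dn_2}}
\Bigl( \frac{q+1}{q-1}\,\up_2\dn_2 + \spn\,\up_2\dn_1 + \spn\,\up_1\dn_2
+ \frac{r+1}{r-1}\,\up_1\dn_1 \Bigr)\,.
$$
\end{thm}

Statements (a) and (b) are Theorem 4.2 of \cite{BW}. We have corrected two
misprints in part (a) of the arXiv version. It has $\al > 1/2$, against the
standing assumption $\al \le 1/2$ of that section, and it has $qr-1$ for
$r\be-1$ in the evaluation of $A_\be$. The quotient of Green kernels that
defines $A_\be$ there has the value given above.

Let $Z_n = Z_n^1Z_n^2$ be the $P_\al$-walk started at $x$. Then
$S_n = \hor(Z_n^1) - \hor(x_1)$ is the walk of \S \ref{line}.

\begin{lem}\label{uniform}
Condition on a path $S_0,\dots,S_n$ with minimum $-a$, maximum $b$ and endpoint
$l = \hor(y_1)-\hor(x_1)$. Then $Z_n=y$ has probability
$q^{-(a+l)}\,r^{-(b-l)}$ if $a \ge \up_1$ and $b \ge \up_2$, and probability $0$
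otherwise.
\end{lem}

\begin{proof}
Given the path, the two coordinates are independent, since they choose their
random successors at different steps. Let $v$ be the $a$-th predecessor of
$x_1$. We claim that $Z_n^1$ is uniform on the $q^{a+S_n}$ descendants of $v$ in
generation $a+S_n$. This follows by induction on $n$. A step $+1$ carries the
uniform law on generation $j$ to that on generation $j+1$. A step $-1$ carries
it to the uniform law on generation $j-1$ if $j \ge 1$; if $j=0$, it produces a
new minimum and replaces $v$ by $v^-$. Finally, $y_1$ descends from $v$ if and
only if $a \ge \up_1$. The same argument, with $-S_n$ for $S_n$, applies to
$Z_n^2$.
\end{proof}

\begin{pro}\label{exact}
Let $I$ and $J$ be independent random variables in $\{0,1,2,\dots\}$ with
$\Prb(I \ge i) = (\ga/q)^i$ and $\Prb(J \ge j) = (\ga/r)^j$. For distinct
$x,y \in \DL$,
$$
G(x,y) = \frac{A\,\ga^\spn}{q^{\dn_1}\,r^{\dn_2}}\;\Ex\left(
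\frac{[\up_2+J]\,[\dn_1+I+1] + \ga^l\,[\up_1+I]\,[\dn_2+J+1]}
     {[\spn+I+J]\,[\spn+I+J+1]\,[\spn+I+J+2]} \right).
$$
\end{pro}

\begin{proof}
Sum Lemma \ref{uniform} over all paths, weighted by their probabilities, and put
$a = \up_1+i$ and $b = \up_2+j$. Then $a+l = \dn_1+i$ and $b-l = \dn_2+j$, so
that
$$
G(x,y) = \sum_{i,j \ge 0} q^{-\dn_1-i}\,r^{-\dn_2-j}\,W(\up_1+i,\up_2+j,l)\,.
$$
Now use Lemma \ref{range} with $m = \spn+i+j$, and
$(1+\ga)(\ga/q)^i(\ga/r)^j = A\,\Prb(I=i,\,J=j)$.
\end{proof}

The expectation is finite, so the walk is transient.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\ep = \ep_\spn$, and let $N$ be the numerator inside the expectation in
Proposition \ref{exact}.

\smallskip\noindent\emph{The denominator.}
Since $1 \le [\spn+m]/[\spn] \le 1+\ep m$, we have
$$
1 - 3\ep\,(I+J+1) \le
\frac{[\spn]^3}{[\spn+I+J]\,[\spn+I+J+1]\,[\spn+I+J+2]} \le 1\,.
$$
When $I \ge 1$, we have $[m+1] \le [m+I] \le I\,[m+1]$ for every $m \ge 0$.
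Therefore
$$
\Ex\bigl(I\,[m+I]\bigr) \le \Ex(I^2)\,[m+1]
\le \frac{\Ex(I^2)}{\Prb(I \ge 1)}\,\Ex\bigl([m+I]\bigr)\,,
$$
and likewise for $J$. By independence,
$\Ex\bigl((I+J+1)N\bigr) = O\bigl(\Ex(N)\bigr)$. So the expectation in
Proposition \ref{exact} equals $\bigl(1+O(\ep)\bigr)\,\Ex(N)/[\spn]^3$.

\smallskip\noindent\emph{The numerator.}
Summing geometric series, we find
$$
\mu_q := \Ex\bigl([I]\bigr) = \frac{\ga}{q-\ga^2}\,,\qquad
\mu_q' := \Ex\bigl([I+1]\bigr) = \frac{q}{q-\ga^2}\,,\qquad
\mu_q + \mu_q' = c_q\,.
$$
Define $\mu_r,\mu_r'$ in the same way from $J$. Let $L$ be one of $I$, $I+1$,
$J$, $J+1$, and put $\mu = \Ex([L])$. If $m+m'=\spn$, then
$[\spn] = [m'] + \ga^{m'}[m]$, whence
$$
\Ex\bigl([m+L]\bigr) = [m] + \mu\,\ga^m
= (1+\mu\,\ep)\,[m] + \mu\,\ga^m\,\frac{[m']}{[\spn]}\,.
$$
Apply this to each of the four factors in $N$. By independence, $\Ex(N)$ is
$1+O(\ep)$ times the sum of the following two products, which we expand with the
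help of \eqref{span}:
\begin{align*}
\Bigl([\up_2] + \mu_r\,\ga^{\up_2}\frac{[\up_1]}{[\spn]}\Bigr)
\Bigl([\dn_1] + \mu_q'\,\ga^{\dn_1}\frac{[\dn_2]}{[\spn]}\Bigr)
&= T_2 + \mu_q'\,T_1 + \mu_r\,T_4 + \frac{\mu_q'\mu_r\,\ep}{[\spn]}\,T_3\,,\\
\ga^l\Bigl([\up_1] + \mu_q\,\ga^{\up_1}\frac{[\up_2]}{[\spn]}\Bigr)
\Bigl([\dn_2] + \mu_r'\,\ga^{\dn_2}\frac{[\dn_1]}{[\spn]}\Bigr)
&= T_3 + \mu_q\,T_1 + \mu_r'\,T_4 + \frac{\mu_q\mu_r'\,\ep}{[\spn]}\,T_2\,.
\end{align*}
All terms are non-negative, so
$\Ex(N) = \bigl(1+O(\ep)\bigr)(c_qT_1+T_2+T_3+c_rT_4)$. This proves the first
assertion.

\smallskip
For $\ga=1$, that assertion is (b). For $\ga<1$, we have
$U = \ga^{\up_2}[\up_1]/[\spn]$ and $1-U = [\up_2]/[\spn]$, and similarly for
$D$. After multiplication by $\ga^{\dn_2}/[\spn]^2$, the terms $T_1,\dots,T_4$
thus become
$$
\ga^\spn(1-U)(1-D)/[\spn]\,,\qquad (1-U)\,D\,,\qquad U\,(1-D)\,,\qquad
UD/[\spn]\,.
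$$
As $1/[\spn] \to 1-\ga$, we obtain (a) with $A_\be = (1-\ga)A$,
$B_\be = (1-\ga)c_q$ and $B_\be^* = (1-\ga)c_r$.
\end{proof}

\section{The Martin compactification and its minimal part}\label{martin}

The \emph{geometric compactification} $\wh\DL$ is the closure of $\DL$ in
$\wh\T_q \times \wh\T_r$. Since $\up_1+\up_2 \to \infty$ when $y \to \infty$,
and since every horocycle accumulates at the reference end of its tree, the
boundary consists of the points
$$
z_1\om_2 \quad (z_1 \in \T_q \cup \bd^*\T_q)\,,\qquad
\om_1z_2 \quad (z_2 \in \T_r \cup \bd^*\T_r)\,, \AND \om_1\om_2\,.
$$
The \emph{horocyclic compactification} $\wt\DL$ is the closure of the graph of
the function $y \mapsto \hor(y_1)$ in $\wh\DL \times \overline\Z$, where
$\overline\Z = \Z \cup \{\pm\infty\}$. This function has a limit at every
boundary point of $\wh\DL$ except $\om_1\om_2$. So the only change is that
$\om_1\om_2$ splits into points $\om_1^k\om_2^{-k}$, one for each limit
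$k \in \overline\Z$ of $\hor(y_1)$.

For $x_1,y_1 \in \T_q$ with $\up = \up(x_1,y_1)$ and $\dn = \dn(x_1,y_1)$, let
$$
\Phi_q(x_1,y_1) = F(\up,\dn) = (\ga/q)^{\dn}\,
\bigl( c_q\,\ga^{\dn} + [\dn] + \ga^{\dn-\up}\,[\up] \bigr)\,.
$$
For $y_1 \in \T_q$ and $\xi_1 \in \bd^*\T_q$, put
$$
\kappa_q(x_1,y_1) = \frac{\Phi_q(x_1,y_1)}{\Phi_q(o_1,y_1)} \AND
\kappa_q(x_1,\xi_1) = (q\be)^{\hor(x_1 \cf \xi_1) - \hor(o_1 \cf \xi_1)}\,.
$$
Replacing $q$ by $r$, with the same $\ga$, defines $\Phi_r$ and $\kappa_r$ on
the second tree.

\begin{thm}\label{boundary}
The Martin compactification of $P_\al$ is $\wh\DL$ if $\al=1/2$, and $\wt\DL$ if
$\al<1/2$. For $z_1 \in \T_q \cup \bd^*\T_q$ and $z_2 \in \T_r \cup \bd^*\T_r$,
\begin{align}
K(x,z_1\om_2) &= \kappa_q(x_1,z_1)\,, \tag{i}\\
K(x,\om_1z_2) &= \be^{\hor(x_1)}\,\kappa_r(x_2,z_2)\,. \tag{ii}
\end{align}
The remaining kernels, to be read as limits when $k=\pm\infty$, are
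\begin{equation}
K(x,\om_1\om_2) = 1 \quad (\al = 1/2)\,,\qquad
K(x,\om_1^k\om_2^{-k}) = \frac{\be^k + \be^{\hor(x_1)}}{\be^k+1}
\quad (\al<1/2)\,. \tag{iii}
\end{equation}
The minimal harmonic functions are the kernels {\rm (i)} and {\rm (ii)} in which
$z_i$ is an end, together with the constant $1$ when $\al=1/2$.
\end{thm}

This combines Theorems 5.4 and 5.7 of \cite{BW}; the last sentence is due to
\cite{Woe}. For ends $z_i$, the right hand sides of (i) and (ii) are the Martin
kernels $K_i(x_i,z_i)$ of the projected walks on the two trees. The spherical
functions of \cite{BW} are $\phi_{\al,q} = \ga\,\Phi_q$ and
$\phi_{1-\al,r} = \ga^{1+\up-\dn}\,\Phi_r$.

The next lemma serves both to tell the kernels apart and to prove minimality.

\begin{lem}\label{shape}
Let $z_1 \in \T_q \cup \bd^*\T_q$ and $f = \kappa_q(\cdot,z_1)$.

\noindent{\rm (a)} On each horocycle, $f$ tends to $0$ at infinity.

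\noindent{\rm (b)} We have $f(x_1) \ge f(x_1^-)$, with equality if and only if
$z_1$ is an end and $x_1 \notin \geo{z_1\,\om_1}$.

\noindent{\rm (c)} The value of $f$ at $x_1$ exceeds its values at all other
successors of $x_1^-$ if and only if $x_1 \in \geo{z_1\,\om_1}$.
\end{lem}

\begin{proof}
For an end $z_1$, all three statements are immediate from the definition. Let
$z_1$ be a vertex. On a horocycle, $\dn-\up$ is constant and $\dn \to \infty$,
which gives (a). If $x_1 \notin \geo{z_1\,\om_1}$, then passing from $x_1^-$ to
$x_1$ keeps $\dn$ and increases $\up$ by $1$, and $F$ is strictly increasing in
$\up$. If $x_1 \in \geo{z_1\,\om_1}$ has distance $\dn$ from $z_1$, then
$\Phi_q(\cdot,z_1)$ equals $F(0,\dn)$ at $x_1$, $F(1,\dn+1)$ at the other
successors of $x_1^-$, and $F(0,\dn+1)$ at $x_1^-$. From
$c_q(q-\ga^2) = q+\ga$ we get
$$
F(0,\dn) - F(1,\dn+1) = (\ga/q)^{\dn}\,(1-\ga/q)\,[\dn+1] > 0\,.
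$$
Statements (b) and (c) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
We shall use a symmetry that also appears in \cite{BW}. Let a prime refer to
$P_\al$ on $\DL(r,q)$, with the same $\al$. By \eqref{walk},
$p(x,y) = \be^{\hor(x_1)-\hor(y_1)}\,p'(x_2x_1,y_2y_1)$, and so
$$
K(x,y) = \be^{\hor(x_1)}\,K'(x_2x_1,y_2y_1)\,.
$$
The same transformation maps harmonic functions to harmonic functions and
preserves minimality. It interchanges (i) and (ii), and replaces $k$ by $-k$ in
(iii).

\smallskip\noindent\emph{Convergence.}
Fix $x$, and let $y$ tend to a boundary point. By symmetry, we may assume that
$y_2 \to \om_2$, that is, $\up_2 \to \infty$. Then $T_4 \le \ep_{\up_2}T_2$ is
negligible, and Theorem \ref{main} gives
$G(x,y) \sim A\,(\ga/r)^{\dn_2}\,[\up_2]\,[\spn]^{-3}\,H(x,y)$ with
$$
H(x,y) = (\ga/q)^{\dn_1} \Bigl( c_q\,\ga^{\dn_1}\frac{[\dn_2]}{[\spn]}
+ [\dn_1] + \ga^{\dn_1-\up_1}\,[\up_1]\,\frac{[\dn_2]}{[\up_2]} \Bigr)\,.
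$$
Replacing $x$ by $o$ changes $\up_2$ and $\spn$ by bounded amounts, and
eventually does not change $\dn_2$. By \eqref{add}, therefore,
$K(x,y) \sim H(x,y)/H(o,y)$. There are three cases.

If $y_1$ is eventually constant, then $[\dn_2] \sim [\spn] \sim [\up_2]$, so
that $H(x,y) \to \Phi_q(x_1,y_1)$. This is (i) for a vertex.

If $y_1 \to \xi_1 \in \bd^*\T_q$, then eventually $\up_1$ is constant and
$\dn_1 = \hor(y_1) - \hor(x_1 \cf \xi_1)$, which tends to $\infty$. Since
$[\dn_2] \le [\spn] \sim [\up_2]$, the first and third terms in $H$ are
$O(\ga^{\dn_1}) = o([\dn_1])$. Thus $H(x,y) \sim (\ga/q)^{\dn_1}[\dn_1]$, which
gives (i) for an end.

If $y_1 \to \om_1$, then $\up_1 \to \infty$, and $\dn_1$ is eventually the same
for $x$ and for $o$. The first term in $H$ is at most $c_q\,\ep_{\up_1}$ times
the third. Hence, with $\up_i,\dn_i$ now taken for the pair $(o,y)$,
$$
K(x,y) \sim \frac{[\dn_1] + \be^{\hor(x_1)}\,\tau}{[\dn_1] + \tau}\,,
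\quad\text{where}\quad
\tau = \be^{-\hor(y_1)}\,[\dn_2]\,\frac{[\up_1]}{[\up_2]}\,.
$$
For $\be=1$, the quotient is $1$. For $\be>1$, let $\hor(y_1) \to k$. Then
$\dn_1 = \up_1 + \hor(y_1) \to \infty$ if $k>-\infty$, and
$\dn_2 = \up_2 - \hor(y_1) \to \infty$ if $k<\infty$. As $[n]$ increases to a
finite limit, $\tau/[\dn_1] \to \be^{-k}$ in $[0\,,\infty]$. This is (iii).

So $K(x,\cdot)$ has the stated limit at each boundary point, and hence extends
continuously.

\smallskip\noindent\emph{Separation.}
Consider the two sets $\{x_1o_2 : \hor(x_1)=0\}$ and $\{o_1x_2 : \hor(x_2)=0\}$.
By Lemma \ref{shape}(a), a kernel of type (i) tends to $0$ on the first set and
equals $1$ on the second. For type (ii) it is the other way round, and a kernel
of type (iii) equals $1$ on both. Thus a kernel determines its type. In types
(i) and (ii), it determines $\geo{z_i\,\om_i}$, and hence $z_i$, by Lemma
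\ref{shape}(c). In type (iii) with $\be>1$, it clearly determines $k$. This
identifies the Martin compactification.

\smallskip\noindent\emph{Non-minimal kernels.}
For distinct vertices $y_1,v_1 \in \T_q$, the quotient
$\Phi_q(\cdot,v_1)/\Phi_q(\cdot,y_1)$ is bounded, because changing $\up$ or
$\dn$ by $1$ changes $F(\up,\dn)$ by a bounded factor. So $K(\cdot,y_1\om_2)$
dominates a positive multiple of a different kernel, and is not minimal. By
symmetry, neither is $K(\cdot,\om_1y_2)$ for $y_2 \in \T_r$. If $\ga<1$, then
$[n]$ is bounded, so that $F(\up,\dn) = O(\ga^{\dn-\up})$ and
$K(x,o_1\om_2) = O(\be^{\hor(x_1)})$. Therefore $K(\cdot,\om_1^k\om_2^{-k})$ is
not minimal for $k<\infty$, nor, by symmetry, for $k=\infty$.

\smallskip\noindent\emph{Minimal kernels.}
For each remaining point $\zeta$, it is enough to show that the measure $\nu$
representing $h = K(\cdot,\zeta)$ in \eqref{represent} is the point mass at
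$\zeta$.

Let $\zeta = \xi_1\om_2$ with $\xi_1 \in \bd^*\T_q$. On
$\{x_1o_2 : \hor(x_1)=0\}$, the function $h$ tends to $0$, while the kernels
(ii) and (iii) equal $1$. So $\nu$ is carried by the points $z_1\om_2$ of type
(i). For each of the countably many $x_1 \notin \geo{\xi_1\,\om_1}$,
$$
0 = \kappa_q(x_1,\xi_1) - \kappa_q(x_1^-,\xi_1)
= \int \bigl( \kappa_q(x_1,z_1) - \kappa_q(x_1^-,z_1) \bigr)\,d\nu(z_1\om_2)\,.
$$
By Lemma \ref{shape}(b), almost every $z_1$ is an end with
$\geo{z_1\,\om_1} \subset \geo{\xi_1\,\om_1}$, which means that $z_1=\xi_1$. The
points $\om_1\xi_2$ with $\xi_2 \in \bd^*\T_r$ are covered by symmetry.

Finally, let $\al=1/2$ and $h=1$. Let $h_1(x_1)$ be the part of the integral
\eqref{represent} that comes from type (i). Since $1-h_1(x_1)$ is a function of
$x_2$ alone, $h_1$ is constant on horocycles. It is thus a bounded harmonic
function for simple random walk on $\Z$, and so it is constant. By Lemma
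\ref{shape}(b), each kernel of type (i) is non-decreasing along all edges
$(x_1^-,x_1)$ and strictly increasing along some of them. Hence type (i) has
$\nu$-measure $0$. The same holds for type (ii), so $\nu$ is the point mass at
$\om_1\om_2$.

By \eqref{represent}, every minimal harmonic function is a boundary kernel, so
the list is complete.
\end{proof}

\section{A remark on other eigenvalues}\label{eigen}

The conjugation used in \cite[\S 6]{BW} carries the above over to the resolvent
$G_\al(x,y|t) = \sum_n p^{(n)}(x,y)\,t^{-n}$, where
$t \ge \rho = 2\sqrt{\al(1-\al)}$. Let $\lambda$ be the smaller root of
$\al\lambda + (1-\al)/\lambda = t$, and put $\al(t) = \al\lambda/t$. Then
$\al(t) \le 1/2$, with equality exactly when $t=\rho$. By \eqref{walk}, the
numbers $t^{-1}\lambda^{\hor(y_1)-\hor(x_1)}\,p(x,y)$ are the transition
probabilities of $P_{\al(t)}$. Therefore
$$
G_\al(x,y|t) = \lambda^{\hor(x_1)-\hor(y_1)}\,G_{\al(t)}(x,y|1)\,,
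$$
and Proposition \ref{exact} evaluates the resolvent off the diagonal for all
$t \ge \rho$. Theorem \ref{boundary} shows that the associated Martin
compactification is $\wh\DL$ for $t=\rho$ and $\wt\DL$ for $t>\rho$, as found in
\cite{BW}.

\end{document}
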